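\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Vol}{\mathsf{Vol}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\osc}{\mathsf{osc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CPI}{C_{\mathsf{PI}}}
\newcommand{\CCh}{C_{\mathsf{Ch}}}
\renewcommand{\d}{\mathrm{d}}

\title{The Query Complexity of Nonconvex Sampling}
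\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that uniformly sampling a compact body $\X\subset\R^n$ from an $M$-warm start, under a $\CPI$-Poincar\'e inequality and $(\alpha,\beta)$-volume growth, has membership query complexity $\tilde\Theta(\CPI\,\alpha\,\beta^2 M n^2)$. The upper bound improves that of Vempala and Wibisono by a factor of $n$, and the lower bound applies to all algorithms. We disprove their conjecture that volume growth can be replaced by a bound on the ratio of surface area to volume: exponentially many queries are then necessary. If the Poincar\'e inequality is strengthened to a Cheeger inequality, however, a bound on this ratio does suffice, with complexity polynomial in the inverse error. Finally, we show that a warm start cannot be generated efficiently in general.
\end{abstract}

\setcounter{tocdepth}{2}
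\tableofcontents

\section{Introduction}

Drawing a uniform point from a set $\X\subset\R^n$ given by a membership oracle is a basic problem of high-dimensional algorithmic geometry. For \textit{convex} $\X$, the first polynomial-time algorithm is due to Dyer, Frieze and Kannan~\cite{DFK91}, and Applegate and Kannan~\cite{AK91} treated logconcave densities. After a long line of improvements, the \textbf{In-and-Out} algorithm of Kook, Vempala and Zhang~\cite{KVZ26} samples a convex body containing a unit ball with $\tilde O(\CPI\, n^2)$ queries from a warm start. Here $\CPI$ is the Poincar\'e constant of the uniform distribution $\pi\propto\one_\X$. See~\cite{KV26} for general logconcave distributions, and~\cite{Vem26} for a nearly quadratic lower bound for convex bodies when no warm start is supplied.

For \textit{nonconvex} bodies, Chandrasekaran, Dadush and Vempala~\cite{CDV10} handled the star-shaped case. Recently, Vempala and Wibisono~\cite{VW26} found a common generalization of the convex and star-shaped results. They assume a Poincar\'e inequality and the volume growth condition
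\[
\Vol(\X\oplus B_t)\le \alpha\,(1+t\beta)^n\,\Vol(\X)\qquad\text{for all } t>0,
\]
where $B_t$ is the Euclidean ball of radius $t$. From an $M$-warm start, they show that \textbf{In-and-Out} reaches error $\varepsilon$ in R\'enyi divergence of order $q$ after $\tilde O(q\,\CPI\,\alpha\,\beta^2Mn^3\log^4\frac1\varepsilon)$ expected queries. To our knowledge, this is the best bound known under these assumptions.

\paragraph{Volume growth.}
This bound exceeds the convex one by a factor of $n$, and it is linear in $\alpha$ and $M$, where one might hope for a logarithm. Our first question is therefore:
\begin{center}
\emph{What is the query complexity of sampling under a Poincar\'e inequality and volume growth?}
\end{center}
We answer it up to logarithmic factors. The extra factor of $n$ can be removed, and all the remaining factors are necessary simultaneously.

\paragraph{Outer isoperimetry.}
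Volume growth restricts $\X$ at every scale. Its infinitesimal version is a bound on the \textit{outer isoperimetry} $\xi(\X)=\area(\partial\X)/\Vol(\X)$; indeed, $(1,\beta)$-volume growth implies $\xi(\X)\le n\beta$. It is conjectured in~\cite[Section~4]{VW26} that a Poincar\'e inequality together with such a bound is enough for efficient sampling. This raises our second question:
\begin{center}
\emph{Can volume growth be replaced by bounded outer isoperimetry?}
\end{center}
The answer depends on which isoperimetric inequality is assumed. Under a Poincar\'e inequality it is no, so the conjecture is false. Under a Cheeger inequality it is yes, if we allow polynomial dependence on $1/\varepsilon$.

\subsection{Algorithm: In-and-Out}

Algorithm~\ref{Alg:InOut} is from~\cite{KVZ26}. With $N=\infty$ it is the \textit{Proximal Sampler}~\cite{LST21,CCSW22}. Each trial costs one membership query and $O(n)$ arithmetic operations.

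\begin{algorithm}[H]
\caption{\textbf{In-and-Out}, with step size $h$, number of steps $T$, and threshold $N$}
\label{Alg:InOut}
\begin{algorithmic}[1]
\FOR{$i=0,\dots,T-1$}
\STATE Draw $y_i\sim\N(x_i,hI_n)$.
\STATE Draw independent trials from $\N(y_i,hI_n)$, and let $x_{i+1}$ be the first that lies in $\X$. If the first $N$ trials all miss $\X$, stop with \textbf{Failure}.
\ENDFOR
\RETURN $x_T$.
\end{algorithmic}
\end{algorithm}

\subsection{Main result: Optimal complexity with a warm start}

Our bounds are stated in terms of the scale-invariant quantity
\[
\kappa:=\CPI\,\beta^2n^2 .
\]
We assume $\kappa\ge1$, which follows from the normalization $\CPI\ge1$, $\beta\ge\frac1n$ of~\cite{VW26}, and can always be arranged by increasing $\beta$. We prove Theorem~\ref{Thm:Upper} in Appendix~\ref{App:Upper}.

\begin{theorem}\label{Thm:Upper}
Let $\X\subset\R^n$ be a compact body and $\pi\propto\one_\X$. Assume:
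\begin{enumerate}
\item $\X$ satisfies the $(\alpha,\beta)$-volume growth condition;
\item $\pi$ satisfies a $\CPI$-Poincar\'e inequality.
\end{enumerate}
Let $q\ge2$ and $\varepsilon\in(0,\frac12)$, and let $x_0\sim\rho_0$ be $M$-warm. With the parameters in~\eqref{Eq:Params}, \textbf{In-and-Out} succeeds with probability at least $1-\varepsilon$. Conditioned on success, its output $x_T\sim\rho_T$ satisfies $\sR_q(\rho_T\,\|\,\pi)\le\varepsilon$. The expected total number of trials is
\[
O\left(q\,\CPI\,\alpha\,\beta^2M\,n^2\cdot\log\frac M\varepsilon\cdot\log\frac{q\alpha M\kappa}{\varepsilon}\right).
\]
\end{theorem}

Thus $n^3$ improves to $n^2$, and $\log^4\frac1\varepsilon$ to $\log^2\frac1\varepsilon$. A convex body containing a unit ball has $\alpha=\beta=1$, so we recover the $\tilde O(\CPI\,n^2)$ bound of~\cite{KVZ26}. The same bound now holds for the star-shaped bodies of~\cite[Lemma~2]{VW26} whose core contains a unit ball.

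No algorithm can do substantially better. We prove Theorem~\ref{Thm:Lower} in Appendix~\ref{App:Lower}.

\begin{theorem}\label{Thm:Lower}
There is a universal constant $c_0$ with the following property. Let $\alpha\ge1$, $M\ge5$ and $\beta,\CPI>0$, and set $\Lambda:=\CPI\,\alpha\,\beta^2Mn^2$. Assume $n\ge c_0\log\Lambda$ and $\kappa\ge c_0(n+\log^2\Lambda)$. Then there is a family of compact bodies in $\R^n$, satisfying both assumptions of Theorem~\ref{Thm:Upper} and sharing an $M$-warm start, on which sampling to total variation error $\frac14$ requires
\[
\Omega\big(\Lambda/\log^2\Lambda\big)
\]
expected membership queries.
\end{theorem}

For constant $q$ and $\varepsilon$, the complexity is therefore between $\Omega(\Lambda/\log^2\Lambda)$ and $O(\Lambda\log^2\Lambda)$. Zhou and Suzuki~\cite{ZS26} proved a related lower bound for smooth densities with a gradient oracle, linear in the log-Sobolev condition number. Their proof, like ours, hides a constant fraction of the mass from a known warm start.

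\begin{remark}
When all parameters are polynomial in $n$ and $n$ is large, the hypotheses of Theorem~\ref{Thm:Lower} hold as soon as $M\ge5$ and $\kappa\ge2c_0n$. Up to the constant, the latter is automatic: every body has $\kappa\ge\frac n2\alpha^{-2/n}$. Indeed, letting $t\to\infty$ in the growth condition shows $\Vol(\X)\ge\Vol(B_R)$ for $R=\alpha^{-1/n}/\beta$. Since balls minimize the second moment for a given volume, $n\CPI\ge\E_\pi\|x-\E_\pi x\|^2\ge R^2/2$.
\end{remark}

\subsection{Further results: Outer isoperimetry and warm starts}

The next theorem refutes the conjecture of~\cite{VW26}. We prove it in Appendix~\ref{App:Conj}.

\begin{theorem}\label{Thm:Conj}
For all $n\ge3$ and $m\ge2$ there is a family of compact bodies $\X\subseteq[-5,5]^n$, each a finite union of polytopes, with
\[
\CPI=O(n^2\log m)\qquad\text{and}\qquad\xi(\X)=O(mn).
\]
The bodies contain a common ball of radius $\frac1{9m}$ and share a $3$-warm start. Sampling them to total variation error $\frac14$ requires at least $m^{n-2}/256-1$ expected membership queries.
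\end{theorem}

Taking $m=2$ gives a lower bound of $\Omega(2^n)$, and taking $m=n$ gives $n^{\Omega(n)}$, both with polynomial parameters. For comparison, rejection sampling from the bounding cube uses $O(m)^n$ queries on these bodies.

These bodies have exponentially small Cheeger constant. This is unavoidable, as the next theorem shows. It uses a new algorithm whose step size is part of the state (Algorithm~\ref{Alg:Multi}), and we prove it in Appendix~\ref{App:Cheeger}.

\begin{theorem}\label{Thm:Cheeger}
Let $\X\subset\R^n$ be a compact body and $\pi\propto\one_\X$. Assume:
\begin{enumerate}
\item $\xi(\X)\le\xi$;
\item $\pi$ has Cheeger constant at least $\CCh>0$.
\end{enumerate}
Let $\varepsilon\in(0,\frac12)$, and let $x_0\sim\rho_0$ be $M$-warm. Then the \textbf{Multiscale Walk} outputs $x_T\sim\rho_T$ with $\TV(\rho_T,\pi)\le\varepsilon$ after
\[
T=O\left(\frac{M^2}{\varepsilon^3}\Big(1+\frac{\xi}{\CCh}\Big)^2\right)
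\]
steps, each using at most three membership queries and $O(n)$ arithmetic operations.
\end{theorem}

This bound needs no volume growth and has no explicit dependence on $n$. Its dependence on $\varepsilon$ is polynomial, so it falls short of the high-accuracy guarantee of Theorem~\ref{Thm:Upper}.

Finally,~\cite{VW26} asks how to generate a warm start. Their two assumptions do not suffice for this, even for well-rounded bodies. We prove Theorem~\ref{Thm:Warm} in Appendix~\ref{App:Warm}.

\begin{theorem}\label{Thm:Warm}
For all $n\ge5$ there is a family of compact bodies $\X\subseteq[-5,5]^n$, containing a common ball of radius $\frac1{18}$, with $(8,3)$-volume growth and $\CPI=O(n^2)$, for which the following holds. Any algorithm whose output is within total variation distance $\frac14$ of some $2^n$-warm distribution requires at least $2^{n-11}-1$ expected membership queries.
\end{theorem}

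\section{Preliminaries}

\paragraph{Notation and definitions.}
A \textit{compact body} is a compact set with nonempty interior. We write $\X_t=\X\oplus B_t$, and $Z$ always denotes a standard Gaussian vector. For a set $S$ and a function $f$, we abbreviate $\Vol(S)$ to $|S|$, write $f_S$ for the mean of $f$ on $S$, and set $\D(S)=\int_S\|\nabla f\|^2$. We write $A\lesssim B$ if $A\le cB$ for a universal constant $c$.

The R\'enyi divergence is $\sR_q(\rho\,\|\,\pi)=\frac1{q-1}\log\E_\pi[(\rho/\pi)^q]$. A distribution $\rho$ is \textit{$M$-warm} if $\rho\le M\pi$. The heat semigroup is $P_hf(x)=\E f(x+\sqrt hZ)$, and the \textit{local conductance} is $\ell_h=P_h\one_\X$. Then $\pi_h:=\pi*\N(0,hI_n)$ has density $\ell_h/|\X|$. Also $\|\nabla\ell_h\|\le\E[(Z_1)_+]/\sqrt h\le0.4/\sqrt h$.

\subsection{Volume growth and outer isoperimetry}

\begin{definition}[\cite{VW26}]
For $\alpha\ge1$ and $\beta>0$, a compact body $\X\subset\R^n$ satisfies the \textbf{$(\alpha,\beta)$-volume growth} condition if $|\X_t|\le\alpha(1+t\beta)^n|\X|$ for all $t>0$.
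\end{definition}

As in~\cite{VW26}, surface area is Minkowski content: $\area(\partial\X)=\liminf_{t\downarrow0}(|\X_t|-|\X|)/t$. For a finite union of polytopes it is at most the sum of their surface areas.

\subsection{Isoperimetry: Poincar\'e and Cheeger inequalities}

The distribution $\pi$ satisfies a \textbf{$\CPI$-Poincar\'e inequality} if $\Var_\pi(f)\le\CPI\,\E_\pi\|\nabla f\|^2$ for all smooth $f$, or equivalently, by mollification, for all Lipschitz $f$. We use these standard facts.
\begin{itemize}
\item A convex body of diameter at most $L$ has Poincar\'e constant at most $L^2/9$~\cite{PW60}.
\item The constant of a product is the maximum of the constants of its factors. In particular, a box with sides at most $L$ has constant at most $L^2/9$.
\item Pushing forward by an $L$-Lipschitz map multiplies the constant by at most $L^2$. In particular, a ball of radius $R$ in $\R^d$ has constant at most $R^2/(d+1)$, as its uniform distribution is a projection of that on a sphere in $\R^{d+2}$.
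\end{itemize}
By Jensen's inequality, for $S\subseteq U$ we also have
\begin{equation}\label{Eq:Sub}
|S|\,(f_S-f_U)^2\le\int_U(f-f_U)^2 .
\end{equation}

The \textbf{Cheeger constant} of $\pi$ is the largest $\CCh$ such that $\liminf_{t\downarrow0}\frac1t(\pi(A\oplus B_t)-\pi(A))\ge\CCh\min\{\pi(A),1-\pi(A)\}$ for all Borel sets $A$. By the co-area inequality (see~\cite{BH97}), every locally Lipschitz $f$ satisfies
\begin{equation}\label{Eq:Cheeger}
\inf_{c\in\R}\E_\pi|f-c|\le\CCh^{-1}\,\E_\pi\|\nabla f\| .
\end{equation}
A Cheeger inequality implies a Poincar\'e inequality with constant $4/\CCh^2$.

\subsection{Review: Convergence of the Proximal Sampler}

The following result is~\cite[Theorem~2]{KVZ26}, which extends~\cite[Theorem~4]{CCSW22}. We quote it in the form of~\cite[Lemma~10]{VW26}; the normalization $\CPI\ge1$ made there is removed by rescaling.

\begin{lemma}\label{Lem:Outer}
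Let $\pi\propto\one_\X$ satisfy a $\CPI$-Poincar\'e inequality, let $q\ge2$, and assume $\sR_q(\rho_0\,\|\,\pi)<\infty$. Set $T_0=\max\big\{0,\big\lceil q(\sR_q(\rho_0\,\|\,\pi)-1)/\log(1+h/\CPI)\big\rceil\big\}$. For $T\ge T_0$, the law $\tilde\rho_T$ of the $T$-th iterate of the Proximal Sampler satisfies
\[
\sR_q(\tilde\rho_T\,\|\,\pi)\le(1+h/\CPI)^{-(T-T_0)/q}.
\]
\end{lemma}

\section{Analysis of the In-and-Out algorithm}

The analysis in~\cite{VW26} bounds the distance from the forward point to $\X$ using a Gaussian tail in dimension $2n$. This loses a factor of $\sqrt n$ in distance, and hence a factor of $n$ in the step size. We bound a fractional moment of the local conductance instead.

\subsection{Bound on fractional moments of the local conductance}

We prove Lemma~\ref{Lem:Moment} in Appendix~\ref{App:Moment}. The idea is to dominate $\one_\X$ by $e^{-K\dist(\cdot,\X)}$ and to apply a weighted $L^2$ estimate for the heat flow, of the Davies--Gaffney type~\cite{Dav92}. Such estimates do not depend on the dimension.

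\begin{lemma}\label{Lem:Moment}
If $\X$ satisfies the $(\alpha,\beta)$-volume growth condition, then for all $h>0$ and $\theta\in(0,1]$,
\[
\frac1{|\X|}\int_{\R^n}\ell_h^{\,\theta}\le2\alpha\exp\left(\frac{2hn^2\beta^2}{\theta}\right).
\]
\end{lemma}

\subsection{Bound on the number of trials and the failure probability}

From a forward point $y$, the backward step makes at most $\min\{1/\ell_h(y),N\}$ trials in expectation, and fails with probability $(1-\ell_h(y))^N$. Lemma~\ref{Lem:Moment} controls both quantities at stationarity; see Appendix~\ref{App:Trials}.

\begin{lemma}\label{Lem:Trials}
Assume $(\alpha,\beta)$-volume growth, $N\ge3$, and $h\le1/(2n^2\beta^2\log N)$. Then
\[
\E_{\pi_h}\big[\min\{1/\ell_h,N\}\big]\le15\alpha\qquad\text{and}\qquad\E_{\pi_h}\big[(1-\ell_h)^N\big]\le\frac{15\alpha}N .
\]
\end{lemma}

\section{Construction of the hard bodies}

Each of our hard bodies consists of a known part and a random hidden part. The following standard observation then gives a lower bound; see Appendix~\ref{App:Hidden}.

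\begin{lemma}\label{Lem:Hidden}
Let $\X^*$ be a fixed set, and let $\X\supseteq\X^*$ be a random body with $\Pr(x\in\X\setminus\X^*)\le p$ for every $x\in\R^n$. Consider a randomized algorithm whose input, apart from the oracle, is independent of $\X$. If it outputs a point of $\X\setminus\X^*$ with probability at least $\frac18$ for every realization of $\X$, then for some realization it makes at least $\frac1{256p}-1$ queries in expectation.
\end{lemma}

In particular, our lower bounds hold even if the algorithm is given a full description of the warm start.

\subsection{Two slabs joined by a hidden bridge}

Fix $\alpha\ge1$, $M\ge5$, $a\in(0,\frac12]$ and an integer $k\ge1$. Set $w_3=1/\alpha$, $w_1=5w_3/M$ and $w_2=aw_1$. For $u\in[0,\frac12]$, let $Y\subset\R^2$ be the H-shaped union of
\[
Y_1=[0,w_1]\times[0,1],\qquad Y_2=[0,3]\times[u,u+w_2],\qquad Y_3=[3-w_3,3]\times[0,1].
\]
Let $B^k$ be the unit ball of $\R^k$. For $v\in2B^k$, define the shear
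\[
\Psi(x_1,x_2,z)=(x_1,x_2,z+g(x_1)v),\qquad g(x_1)=\min\{1,\max\{0,x_1-1\}\}.
\]
Let $W=\Psi(Y\times B^k)$ and $W^*=Y_1\times B^k$. The parameter $u$ hides the bridge, and $v$ hides the second slab. We prove Lemma~\ref{Lem:Bridge} in Appendix~\ref{App:Bridge}.

\begin{lemma}\label{Lem:Bridge}
The body $W\subset\R^{k+2}$ satisfies the $(\alpha,24)$-volume growth condition and has Poincar\'e constant at most $600/a$. It contains $W^*$, and $\frac1M\le|W^*|/|W|\le\frac12$. If $u$ and $v$ are independent and uniform, then $\Pr(x\in W\setminus W^*)\le2w_2+2^{-k}$ for every $x$.
\end{lemma}

\subsection{Two trees joined at their leaves}

The counterexample to the conjecture uses the fact that codimension two is critical for capacity. In a planar wedge whose cross-section at distance $t$ from the apex is $t$, the resistance between distances $r$ and $1$ is only $\log\frac1r$. An exponentially narrow passage can therefore have a polynomial Poincar\'e constant. We use two such wedges. In the remaining coordinates we make them exponentially sparse, and we let them branch as $t$ decreases.

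Let $k=n-2$ and $\theta=1/(4m+1)\le\frac19$, and let $r=2^{-J}$ be the largest power of two with $r\le\theta^k$. For $a\in[0,1)$ define $[a]_t=2^{-j}\lfloor2^ja\rfloor$ at $t=2^{-j}$, $j\ge0$. Interpolate linearly in $t$ between these points, and set $[a]_t=0$ for $t\ge1$. Applying this coordinatewise, define for $a\in[0,1)^k$ and $v\in[0,1]^k$:
\[
z_v(t,a)=\theta a+(1-\theta)\big([a]_t+tv\big).
\]
Let $\T_v\subset\R\times\R\times\R^k$ be the closure of
\begin{equation}\label{Eq:Tree}
\big\{(t,\;t\omega,\;z_v(t,a))\colon t\in[\tfrac r2,4],\ \omega\in[0,1],\ a\in[0,1)^k\big\}.
\end{equation}
Let $\T^-$ be the reflection of $\T_0$ in the hyperplane $t=0$. We join the trees by a thin box:
\[
K=[-r,r]\times[0,r]\times[0,1]^k,\qquad \X^*=\T^-\cup K,\qquad \X^v=\X^*\cup\T_v .
\]
We prove Lemma~\ref{Lem:Tree} in Appendix~\ref{App:Tree}.

\begin{lemma}\label{Lem:Tree}
The body $\X^v$ is a finite union of polytopes, and:
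\begin{enumerate}
\item $7.9\,\theta^k\le|\T_v|=|\T^-|\le8\theta^k$ and $|K|\le\theta^k/4$;
\item $\xi(\X^v)=O(mn)$;
\item the uniform distribution on $\X^v$ has Poincar\'e constant $O(n^2\log m)$;
\item if $v$ is uniform on $[0,1]^k$, then $\Pr(x\in\T_v)\le m^{-k}$ for every $x$.
\end{enumerate}
\end{lemma}

\section{Analysis of the Multiscale Walk}

Without volume growth, a necessary passage may be arbitrarily thin. Our walk therefore has infinitely many step sizes, and it favors small steps at points where $\X$ is thin. Keeping a level in the state is reminiscent of simulated tempering~\cite{MP92}. Multiscale chains on the Whitney cubes of convex bodies were studied by Narayanan, Rajaraman and Srivastava~\cite{NRS22}.

\subsection{Bound on the total weight of all scales}

We measure thinness at scale $\sigma$ by the probability of leaving $\X$ in two opposite directions:
\begin{equation}\label{Eq:Thin}
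e_\sigma(x):=\Pr(x+\sigma Z\notin\X\text{ and }x-\sigma Z\notin\X)\ \ge\ 1-2\ell_{\sigma^2}(x).
\end{equation}
The outer isoperimetry bounds the total thinness over \emph{all} dyadic scales.

\begin{lemma}\label{Lem:Sum}
For every $\sigma>0$ we have $\displaystyle\sum_{i\in\mathbb Z}\frac{\E_\pi[e_{2^i\sigma}]}{2^i\sigma}\le\xi(\X)$.
\end{lemma}

The proof, in Appendix~\ref{App:Sum}, combines Ledoux's bound on noise sensitivity by surface area~\cite{Led94} with subadditivity in the noise level, as used in Gaussian space by Kindler and O'Donnell~\cite{KO12}. We keep the deficit in the subadditivity inequality and sum it.

\subsection{Algorithm: Multiscale Walk}

Let $\delta=\varepsilon/(16M)$ and $s_j=8^{-j}/\xi$ for $j\ge0$. Set $w_0=1$ and $b_0\equiv1$. For $j\ge1$, set
\[
\sigma_j=\sqrt{s_{j-1}^2-s_j^2}=\sqrt{63}\,s_j,\qquad b_j=\tfrac12\big(e_{s_{j-1}}+e_{\sigma_j}\big),\qquad w_j=\delta\,8^j .
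\]
A coin with bias $b_j(x)$ costs two queries: choose $\sigma\in\{s_{j-1},\sigma_j\}$ uniformly and test $x\pm\sigma Z$. Applying Lemma~\ref{Lem:Sum} to each of the two sequences of scales gives
\begin{equation}\label{Eq:Weight}
\sum_{j\ge1}8^j\,\E_\pi[b_j]\le8 .
\end{equation}

\begin{algorithm}[H]
\caption{\textbf{Multiscale Walk}, started at $(x,j)=(x_0,0)$}
\label{Alg:Multi}
\begin{algorithmic}[1]
\FOR{$T$ steps}
\STATE With probability $\frac12$, skip the rest of this step.
\STATE Choose $(x',j')$ uniformly among $(x+s_jZ,\,j)$, $(x,\,j+1)$ and $(x,\,j-1)$.
\STATE If $x'\in\X$ and $j'\ge0$, move to $(x',j')$ with probability $\min\{1,w_{j'}/w_j\}\cdot b_{j'}(x')$.
\ENDFOR
\RETURN $x$.
\end{algorithmic}
\end{algorithm}

\subsection{A Cheeger inequality across scales}

Let $F=(F_j)_{j\ge0}$ be a bounded measurable function on $\X\times\{0,1,\dots\}$. With $x'=x+s_jZ$, define
\begin{align*}
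D_j(x)^2&=\E\big[\one_\X(x')\,b_j(x')\,(F_j(x')-F_j(x))^2\big],\\
\cE_*(F)&=\sum_{j\ge0}8^j\,\E_\pi[b_jD_j^2]+\sum_{j\ge1}8^j\,\E_\pi\big[b_jb_{j-1}(F_j-F_{j-1})^2\big].
\end{align*}
The Dirichlet form of the walk is at least $\frac\delta{48}\cE_*$, so the next lemma gives convergence at level $0$.

\begin{lemma}\label{Lem:Multi}
Under the assumptions of Theorem~\ref{Thm:Cheeger},
\[
\inf_{c\in\R}\E_\pi|F_0-c|\lesssim\Big(1+\frac\xi\CCh\Big)\sqrt{\cE_*(F)} .
\]
\end{lemma}

We prove this in Appendix~\ref{App:Multi}. At each point we smooth $F$ at the coarsest scale where the local conductance is not small, and we apply~\eqref{Eq:Cheeger} to the result. Smoothing at a single scale is used similarly in surface area testing~\cite{KNOW14,Nee14}.

\section{Discussion and future work}

Under the assumptions of~\cite{VW26}, \textbf{In-and-Out} is optimal up to logarithmic factors in the range of Theorem~\ref{Thm:Lower}. Neither the volume growth condition nor the warm start can be dropped. Under a Cheeger inequality, volume growth can be replaced by bounded outer isoperimetry.

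Several questions remain. At constant accuracy, a factor $\log^4\Lambda$ separates Theorems~\ref{Thm:Upper} and~\ref{Thm:Lower}. We do not claim that the exponents in Theorem~\ref{Thm:Cheeger} are optimal, and we do not know whether its dependence on $1/\varepsilon$ can be made polylogarithmic. Our hard bodies are not star-shaped, so faster algorithms may exist for that class.

\appendix

\section{Proofs for the analysis of In-and-Out}

\subsection{Proof of Lemma~\ref{Lem:Moment}}\label{App:Moment}

\begin{proof}
Let $\lambda=n\beta$ and $d(x)=\dist(x,\X)$. Volume growth gives $|\X_t|\le\alpha e^{\lambda t}|\X|$. Hence, for any $a\ge2\lambda$,
\begin{equation}\label{Eq:ExpInt}
\int_{\R^n}e^{-ad}=\int_0^\infty ae^{-at}|\X_t|\,\d t\le\frac{a}{a-\lambda}\,\alpha|\X|\le2\alpha|\X| .
\end{equation}
Let $K=2\lambda(2-\theta)/\theta\in[2\lambda,4\lambda/\theta]$ and $\phi=e^{-Kd}$. Then $\phi\ge\one_\X$ and $\|\nabla\phi\|\le K\phi$ almost everywhere. By~\eqref{Eq:ExpInt}, both $\int\phi$ and $\int\phi^{\theta/(2-\theta)}$ are at most $2\alpha|\X|$.

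Put $u_t=P_t\phi$, $g_t=u_t/\phi$ and $I(t)=\int u_t^2/\phi$. We have $\phi(x+z)\le e^{K\|z\|}\phi(x)$. So $u_t$ is bounded by a constant multiple of $\phi$ for $t\le h$, and so are its first and second derivatives when $t$ is also bounded away from $0$. Since $\phi$ decays exponentially, this justifies the differentiation and integration by parts below, and it shows that $I(t)\to\int\phi$ as $t\downarrow0$. Using $\partial_tu_t=\frac12\Delta u_t$ and $\nabla u_t=\phi\nabla g_t+g_t\nabla\phi$, we get
\[
I'(t)=\int g_t\,\Delta u_t=-\int\langle\nabla g_t,\nabla u_t\rangle\le\int\phi\,\big(Kg_t\|\nabla g_t\|-\|\nabla g_t\|^2\big)\le\frac{K^2}4I(t).
\]
Therefore $I(h)\le2\alpha|\X|\,e^{K^2h/4}$. Since $\ell_h\le u_h$, H\"older's inequality gives
\[
\int\ell_h^{\,\theta}\le\int\Big(\frac{u_h^2}\phi\Big)^{\theta/2}\phi^{\theta/2}\le I(h)^{\theta/2}\Big(\int\phi^{\theta/(2-\theta)}\Big)^{1-\theta/2}\le2\alpha|\X|\,e^{K^2h\theta/8}.
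\]
Finally, $K^2h\theta/8\le2h\lambda^2/\theta$.
\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Trials}}\label{App:Trials}

\begin{proof}
Take $\theta=1/\log N\le1$. Since $\min\{1,x\}\le x^\theta$ for $x\ge0$, Lemma~\ref{Lem:Moment} gives
\[
\E_{\pi_h}\big[\min\{1/\ell_h,N\}\big]=\frac1{|\X|}\int\min\{1,N\ell_h\}\le\frac{N^\theta}{|\X|}\int\ell_h^{\,\theta}\le2e^2\alpha\le15\alpha .
\]
The second claim follows from $(1-\ell_h)^N\le e^{-N\ell_h}\le\frac1N\min\{1/\ell_h,N\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Upper}}\label{App:Upper}

\begin{proof}
Let $L=\log(2M/\varepsilon)\ge1$ and $z=600\,q\alpha M\kappa L/\varepsilon$. We choose
\begin{equation}\label{Eq:Params}
N=\lceil z^2\rceil,\qquad h=\frac1{2n^2\beta^2\log N},\qquad T=\lceil4q\kappa L\log N\rceil\le5q\kappa L\log N .
\end{equation}
Run the Proximal Sampler with the same randomness as \textbf{In-and-Out}, so that the two agree until the first failure. The Proximal Sampler preserves $\pi$. Hence each of its iterates has law at most $M\pi$, and each of its forward points has law at most $M\pi_h$.

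\paragraph{(1) Failure probability.}
By Lemma~\ref{Lem:Trials}, a union bound, and $N/\log N\ge\sqrt N\ge z$, the failure probability $\eta$ satisfies
\[
\eta\le\frac{15\alpha MT}N\le\frac{75\,q\alpha M\kappa L}{z}=\frac\varepsilon8 .
\]

\paragraph{(2) Error guarantee.}
We have $1/\log(1+h/\CPI)\le1+\CPI/h\le3\kappa\log N$ and $\sR_q(\rho_0\,\|\,\pi)\le\log M$. Thus
\[
T_0+\frac{q\log(2/\varepsilon)}{\log(1+h/\CPI)}\le1+3q\kappa L\log N\le T,
\]
and Lemma~\ref{Lem:Outer} gives $\sR_q(\tilde\rho_T\,\|\,\pi)\le\varepsilon/2$. The law conditioned on success satisfies $\rho_T\le\tilde\rho_T/(1-\eta)$. Therefore
\[
\sR_q(\rho_T\,\|\,\pi)\le\frac\varepsilon2+\frac q{q-1}\log\frac1{1-\eta}\le\frac\varepsilon2+4\eta\le\varepsilon .
\]

\paragraph{(3) Expected number of trials.}
By the coupling and Lemma~\ref{Lem:Trials}, this is at most $15\alpha MT\le75\,q\alpha M\kappa L\log N$. Since $\log N=O(\log(q\alpha M\kappa/\varepsilon))$, the theorem follows.
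\end{proof}

\section{Proofs for the lower bounds}

\subsection{Proof of Lemma~\ref{Lem:Hidden}}\label{App:Hidden}

\begin{proof}
Suppose the expected number of queries is at most $\tau$ for every realization, and let $j=\lceil16\tau\rceil$. By Markov's inequality, with probability at least $\frac1{16}$ the algorithm makes at most $j$ queries and outputs a point of $\X\setminus\X^*$.

Fix the input and the random bits, and run the algorithm for at most $j$ queries with the oracle of $\X^*$. Its queries and its output, if any, form a list of at most $j+1$ points that does not depend on $\X$. If none of these points lies in $\X\setminus\X^*$, then the true run is identical, and the event above does not occur. Hence $\frac1{16}\le(j+1)p\le(16\tau+2)p$, which gives $\tau\ge\frac1{256p}-\frac18$.
\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Bridge}}\label{App:Bridge}

\begin{proof}
Note that $w_2\le w_1\le w_3\le1$. The maps $\Psi$ and $\Psi^{-1}$ preserve volume and are $3$-Lipschitz. Also, $\Psi$ fixes $W^*$ and translates $Y_3\times B^k$ by $(0,0,v)$.

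\paragraph{(1) Volume and hiding.}
We have $|Y_1|=w_1$ and $2w_1\le w_1+w_3\le|Y|\le5w_3=Mw_1$, which gives the bounds on $|W^*|/|W|$. A point $(x_1,x_2,z)$ of $W\setminus W^*$ must satisfy $x_2\in[u,u+w_2]$ or $z\in v+B^k$. These events have probability at most $2w_2$ and $2^{-k}$, respectively.

\paragraph{(2) Volume growth.}
The perimeters of the three rectangles sum to at most $16$, and $\alpha|Y|\ge1$. So Steiner's formula gives
\[
|Y\oplus B_t|\le|Y|+16t+12t^2\le\alpha(1+8t)^2|Y| .
\]
Hence $Y\times B^k$ has $(\alpha,8)$-volume growth. Since $\Psi(S)\oplus B_t\subseteq\Psi(S\oplus B_{3t})$ for every set $S$, the body $W$ has $(\alpha,24)$-volume growth.

\paragraph{(3) Poincar\'e inequality.}
Consider a rectangle $R=I\times I'$ and a strip $S=I_0\times I'$ with $I_0\subseteq I$. Let $\bar f(s)$ be the mean of $f$ on $\{s\}\times I'$. By Cauchy--Schwarz,
\[
(f_S-f_R)^2\le\Big(\int_I|\bar f'|\Big)^2\le\frac{|I|}{|I'|}\,\D(R).
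\]
For $i\in\{1,3\}$, the set $Y_i\cap Y_2$ is such a strip in $Y_i$, and also (with the axes exchanged) in $Y_2$. Writing $\D=\D(Y)$, we obtain
\[
|f_{Y_i}-f_{Y_2}|\le\sqrt{\D/w_i}+\sqrt{3\D/w_2}\le3\sqrt{\D/w_2}.
\]
Each $Y_i$ has Poincar\'e constant at most $1$. Therefore
\[
\int_Y(f-f_{Y_3})^2\le\sum_{i=1}^3\Big(\D(Y_i)+|Y_i|(f_{Y_i}-f_{Y_3})^2\Big)\le3\D+w_1\frac{36\D}{w_2}+3w_2\frac{9\D}{w_2}\le\frac{66}a\,\D .
\]
The product $Y\times B^k$ has the same bound on its constant, and applying $\Psi$ costs a factor of $9$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Lower}}\label{App:Lower}

\begin{proof}
Set
\[
k=\lceil\log_2\Lambda\rceil,\qquad \sigma=\frac{48(k+2)}{n\beta},\qquad a=\frac{600\sigma^2}{\CPI}=\frac{600\cdot48^2(k+2)^2}\kappa .
\]
If $c_0$ is large enough, the hypotheses give $k+2\le n/2$, $a\le10^{-4}$ and $\kappa\ge8n$. With $W$ and $W^*$ as in Lemma~\ref{Lem:Bridge}, let
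\[
\X=\sigma W\times\tfrac2\beta B^{n-k-2},\qquad\X^*=\sigma W^*\times\tfrac2\beta B^{n-k-2}.
\]
The Poincar\'e constant of $\X$ is at most $\max\{600\sigma^2/a,\ 8/(n\beta^2)\}\le\CPI$. By Lemma~\ref{Lem:Bridge} and the AM--GM inequality,
\[
\frac{|\X_t|}{|\X|}\le\alpha\Big(1+\frac{24t}\sigma\Big)^{k+2}\Big(1+\frac{t\beta}2\Big)^{n-k-2}\le\alpha\Big(1+\frac tn\Big(\frac{n\beta}2+\frac{n\beta}2\Big)\Big)^n=\alpha(1+t\beta)^n .
\]
The uniform distribution on $\X^*$ is $M$-warm and does not depend on $(u,v)$.

Since $\pi(\X\setminus\X^*)\ge\frac12$, a sampler with error $\frac14$ outputs a point of $\X\setminus\X^*$ with probability at least $\frac14$. We have $w_2=5a/(\alpha M)=\Theta(k^2/\Lambda)$ and $2^{-k}\le1/\Lambda\le w_2\le10^{-4}$. Lemma~\ref{Lem:Hidden} with $p=3w_2$ now gives a lower bound of $\frac1{768w_2}-1\ge\frac1{1000w_2}=\Omega(\Lambda/\log^2\Lambda)$.
\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Tree}}\label{App:Tree}

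\begin{proof}
We begin with three properties of $z_v$.
\begin{enumerate}
\item[(a)] Each coordinate of $[a]_t$ has slope $0$ or $-1$ in $t$, so $\|\partial_tz_v\|_\infty\le1$.
\item[(b)] For fixed $t$, each coordinate of $[a]_t$ is a nondecreasing step function of the corresponding coordinate of $a$. Hence the parametrization~\eqref{Eq:Tree} is injective, with Jacobian $\theta^kt$.
\item[(c)] If $j\ge0$ and $t\le2^{-j}$, then $z_v(t,a)$ lies in the closure of the dyadic cube of side $2^{-j}$ that contains $a$. Indeed, this holds for $[a]_t+tv$ at $t=2^{-i}$ with $i\ge j$, and it is preserved by convex combinations.
\end{enumerate}
The tree $\T_v$ is a union of polytopes. One is the \textit{trunk} $U=\T_v\cap\{t\ge1\}$. The others are the \textit{branches}, one for each $\tau\in\{\frac12,\frac14,\dots,\frac r2\}$ and each closed dyadic cube $Q\subseteq[0,1]^k$ of side $\tau$. A branch has the form
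\[
\{(t,y,z)\colon\tau\le t\le2\tau,\ 0\le y\le t,\ z\in\theta Q+c_Q+tv_Q\},\qquad\|v_Q\|_\infty\le1 .
\]

\paragraph{(1) Volume.}
By (b), $|\T_v|=\theta^k(8-r^2/8)$. Also $|K|=2r^2\le2\theta^{2k}\le\theta^k/4$.

\paragraph{(2) Surface area.}
A branch has four facets of area $O(\tau(\theta\tau)^k)$ and $2k$ facets of area $O(\tau^2(\theta\tau)^{k-1})$. The $\tau^{-k}$ branches at scale $\tau$ thus have total area $O(k\theta^{k-1}\tau)$, and the sum over $\tau$ is $O(k\theta^{k-1})$. The trunk also has area $O(k\theta^{k-1})$, and $K$ has area $O(r+kr^2)=O(k\theta^k)$. Dividing by the volume gives $\xi(\X^v)=O(k/\theta)=O(mn)$.

\paragraph{(3) Poincar\'e inequality.}
Let $f$ be smooth and $\D=\D(\X^v)$. Let $\zeta=(\omega,a)$ be uniform on $[0,1]\times[0,1)^k$, and put $g_\zeta(t)=f(t,t\omega,z_v(t,a))$. By (a), this curve has speed at most $\sqrt n$. Let $\osc_\zeta=\max g_\zeta-\min g_\zeta$ on $[\frac r2,4]$. Cauchy--Schwarz gives $\osc_\zeta^2\le\log(8/r)\int_{r/2}^4t\,g_\zeta'(t)^2\,\d t$. Averaging over $\zeta$ and using (b), we get
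\begin{equation}\label{Eq:Osc}
\theta^k\,\E[\osc_\zeta^2]\le n\log(8/r)\,\D\lesssim n^2\log m\cdot\D .
\end{equation}

Let $\bar g_\zeta$ be the average of $g_\zeta$ over $[1,4]$ with weight $t$, so that $\E[\bar g_\zeta]=f_U$. The trunk is convex with diameter $O(\sqrt n)$, and $|U|\ge\theta^k$. By Jensen's inequality,
\begin{equation}\label{Eq:Trunk}
\theta^k\,\E[(\bar g_\zeta-f_U)^2]\le\int_U(f-f_U)^2\lesssim n\D .
\end{equation}

Let $S=\T_v\cap\{t\le r\}$. Then $f_S$ is the expectation of an average of $g_\zeta$ over $[\frac r2,r]$. Hence
\begin{equation}\label{Eq:Ends}
(f_U-f_S)^2\le\E[\osc_\zeta^2].
\end{equation}

It remains to compare $f_S$ with $f_K$. For a dyadic cube $Q$ of side $r$, let $K_Q=[-r,r]\times[0,r]\times Q$, and let $S_Q$ be the part of $S$ with $a\in Q$. By (b) and (c), $|S_Q|=\frac38\theta^kr^{k+2}$ and $S_Q\subseteq K_Q$. The box $K_Q$ has Poincar\'e constant at most $r^2$, so~\eqref{Eq:Sub} gives
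\[
(f_{S_Q}-f_{K_Q})^2\le\frac{r^2\,\D(K_Q)}{|S_Q|}\le\frac{3\,\D(K_Q)}{\theta^kr^k}.
\]
Now $f_S$ and $f_K$ are the averages of $f_{S_Q}$ and $f_{K_Q}$ over the $r^{-k}$ cubes. By Jensen's inequality,
\begin{equation}\label{Eq:Leaves}
\theta^k(f_S-f_K)^2\le3\D .
\end{equation}

For every $t$ we have $|g_\zeta(t)-f_K|\le\osc_\zeta+|\bar g_\zeta-f_U|+|f_U-f_S|+|f_S-f_K|$. We square this, integrate against $\theta^kt\,\d t\,\d\zeta$, and apply~\eqref{Eq:Osc}--\eqref{Eq:Leaves}, to obtain
\[
\int_{\T_v}(f-f_K)^2\lesssim n^2\log m\cdot\D .
\]
By reflection, the same bound holds on $\T^-$. Finally, $\int_K(f-f_K)^2\le\D$ because $K$ is a box with sides at most $1$. Adding the three bounds proves the claim.

\paragraph{(4) Hiding.}
Fix $x=(t,y,z)$ with $t\in[\frac r2,4]$; otherwise $x\notin\T_v$. Let $I_t\subset\R$ be the closure of $\{\theta a+(1-\theta)[a]_t\colon a\in[0,1)\}$. If $x\in\T_v$, then $z_i-(1-\theta)tv_i\in I_t$ for all $i$. These $k$ events are independent, and in each of them the left side is uniform on an interval of length $(1-\theta)t$.

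If $t\ge1$, then $|I_t|=\theta$, so each event has probability at most $\theta/(1-\theta)$. If $2^{-j-1}\le t\le2^{-j}$ with $j\ge0$, then by (b) and (c) the set $I_t$ has measure at most $\theta2^{-j}$ in each dyadic interval of length $2^{-j}$. An interval of length $(1-\theta)t$ is covered by two of these. So each event has probability at most $2\theta2^{-j}/((1-\theta)t)\le4\theta/(1-\theta)=1/m$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Conj}}\label{App:Conj}

\begin{proof}
Take the family $\{\X^v\}$. Its members lie in $[-5,5]^n$, and the trunk of $\T^-$ contains a ball of radius $\theta/2\ge\frac1{9m}$. Lemma~\ref{Lem:Tree} gives the bounds on $\CPI$ and $\xi$, and also $|\X^v|\le17\theta^k$. Hence the uniform distribution on $\T^-$ is $3$-warm, and $\pi(\X^v\setminus\X^*)\ge7.6/17>\frac38$. A sampler with error $\frac14$ must therefore output a point of $\X^v\setminus\X^*$ with probability at least $\frac18$. Apply Lemma~\ref{Lem:Hidden} with $p=m^{-k}$.
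\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Warm}}\label{App:Warm}

\begin{proof}
Take $m=2$, so $\theta=\frac19$. For $1\le t_0\le3$ define the parallelepiped
\[
H(t_0)=\big\{(t,y,z)\colon t_0\le t\le4,\ 0\le y\le4,\ z\in(1-\theta)tv+[0,1]^k\big\}.
\]
Let $H=H(3)$, which has volume $4$, and let $\X=\X^v\cup H$. Then $\X\subseteq[-5,5]^n$, and $\X$ contains the ball of radius $\frac1{18}$ in $\T^-$.

\paragraph{(1) Volume growth.}
The body $\X$ is covered by $[-4,1]\times[0,4]\times[0,1]^k$ and $H(1)$. These sets are convex, have total volume $32\le8|\X|$, and each contains a ball of radius $\frac13$. For a convex set $R$ containing such a ball, $R\oplus B_s$ lies in a translate of $(1+3s)R$. Hence $|\X_s|\le8(1+3s)^n|\X|$.

\paragraph{(2) Poincar\'e inequality.}
The set $S=\T_v\cap\{t\ge3\}$ lies in $\X^v\cap H$, and $|S|=3.5\,\theta^k\ge|\X^v|/5$. By~\eqref{Eq:Sub},
\[
|\X^v|\,(f_{\X^v}-f_H)^2\le10\,|S|\big((f_S-f_{\X^v})^2+(f_S-f_H)^2\big)\le10\int_{\X^v}(f-f_{\X^v})^2+10\int_H(f-f_H)^2 .
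\]
The Poincar\'e constant of $\X^v$ is $O(n^2)$. That of $H$ is $O(n)$, as $H$ is convex with diameter $O(\sqrt n)$. It follows that $\int_\X(f-f_H)^2\lesssim n^2\D(\X)$.

\paragraph{(3) Lower bound.}
For uniform $v$, every point lies in $H$ with probability at most $(3(1-\theta))^{-k}\le2^{-k}$. With Lemma~\ref{Lem:Tree}, this gives $\Pr(x\in\X\setminus\X^*)\le2^{1-k}$. On the other hand, $\pi(\X\setminus H)\le\frac{17}4\cdot9^{-k}\le2^{-n-1}$ for $n\ge5$. So every $2^n$-warm distribution gives $H$ mass at least $\frac12$, and the algorithm outputs a point of $H\subseteq\X\setminus\X^*$ with probability at least $\frac14$. Apply Lemma~\ref{Lem:Hidden} with $p=2^{3-n}$.
\end{proof}

\section{Proofs for the analysis of the Multiscale Walk}

\subsection{Proof of Lemma~\ref{Lem:Sum}}\label{App:Sum}

\begin{proof}
Define $A(\sigma)=|\X|^{-1}\,\E\int|\one_\X(x+\sigma Z)-\one_\X(x)|\,\d x$. For a compactly supported Lipschitz function $g$,
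\[
\E\int|g(x+\sigma Z)-g(x)|\,\d x\le\sigma\,\E\int|\langle\nabla g,Z\rangle|\le\sigma\int\|\nabla g\| .
\]
Take $g=(1-\dist(\cdot,\X)/t)_+$. Then $\int\|\nabla g\|\le(|\X_t|-|\X|)/t$, and $g\to\one_\X$ in $L^1$ as $t\downarrow0$. Hence $0\le A(\sigma)/\sigma\le\xi(\X)$.

For $a,b,c\in\{0,1\}$ we have $|a-b|+|b-c|-|a-c|\ge2\cdot\one\{b=1,\ a=c=0\}$. Apply this to the values of $\one_\X$ at $x-\sigma Z$, $x$ and $x+\sigma Z$, and integrate over $x$ and $Z$. This gives $2A(\sigma)-A(2\sigma)\ge2\E_\pi[e_\sigma]$, that is,
\[
\frac{\E_\pi[e_\sigma]}\sigma\le\frac{A(\sigma)}\sigma-\frac{A(2\sigma)}{2\sigma}.
\]
The sum over dyadic multiples of $\sigma$ telescopes, which proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Multi}}\label{App:Multi}

\begin{proof}
Write $u_j=\ell_{s_j^2}$, and define the closed sets
\[
R_j=\{x\colon u_i(x)\le\tfrac14\text{ for all }i<j\},\qquad S_j=R_j\cap\{u_j\ge\tfrac15\}.
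\]
In particular, $R_0=\R^n$. When the level $j$ is fixed, we write $x'=x+s_jZ$.

\paragraph{(1) Lower bounds on the weights.}
By~\eqref{Eq:Thin}, $b_j\ge\frac14$ on $R_j$. Since $R_j\subseteq R_{j-1}$, we also have $b_{j-1}\ge\frac14$ there when $j\ge1$.

Let $m_j(x)=\E[\one_\X(x')b_j(x')]$. We claim that $m_j\ge\frac1{50}$ on $S_j$. For $j=0$ this holds because $m_0=u_0$. For $j\ge1$ and $x\in S_j$, let $V=\ell_{\sigma_j^2}(x')$. By the semigroup property, $\E V=u_{j-1}(x)\le\frac14$. By the Gaussian Poincar\'e inequality, $\sqrt{\Var(V)}\le0.4\,s_j/\sigma_j<0.051$. The indicator $\one_\X(x')$ has mean $u_j(x)\ge\frac15$ and standard deviation at most $\frac12$. So~\eqref{Eq:Thin} and Cauchy--Schwarz give
\[
2m_j(x)\ge\E[\one_\X(x')(1-2V)]\ge u_j(x)(1-2\E V)-\sqrt{\Var(V)}\ge0.1-0.051>\tfrac2{50}.
\]

\paragraph{(2) Smoothing at one scale.}
Since $\X$ is bounded, $b_j$ and $m_j$ are positive everywhere. So
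\[
G_j(x)=\frac{\E[\one_\X(x')b_j(x')F_j(x')]}{m_j(x)}
\]
is smooth on $\R^n$. Differentiating the Gaussian kernel gives
\[
\nabla G_j(x)=\frac{\E\big[Z\,\one_\X(x')b_j(x')(F_j(x')-G_j(x))\big]}{s_j\,m_j(x)}.
\]
The value $G_j(x)$ minimizes $c\mapsto\E[\one_\X(x')b_j(x')(F_j(x')-c)^2]$, so for $x\in\X$ this minimum is at most $D_j(x)^2$. We apply Cauchy--Schwarz to $\langle\nabla G_j,e\rangle$ for each unit vector $e$, using $b_j\le1$, and get $\|\nabla G_j\|\le D_j/(s_jm_j)$. Likewise $|G_j-F_j|\le D_j/\sqrt{m_j}$. By step (1),
\begin{equation}\label{Eq:Smooth}
|G_j-F_j|+s_j\|\nabla G_j\|\lesssim b_jD_j\qquad\text{on }\X\cap S_j .
\end{equation}

\paragraph{(3) Gluing the scales.}
Let $\chi_j=\min\{1,(20u_j-4)_+\}$. This equals $0$ when $u_j\le\frac15$ and $1$ when $u_j\ge\frac14$, and $\|\nabla\chi_j\|\le8/s_j$. Define
\[
c_j=\prod_{i<j}(1-\chi_i),\qquad\varphi_j=c_j\chi_j=c_j-c_{j+1}.
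\]
Both functions take values in $[0,1]$, with $c_j$ supported in $R_j$ and $\varphi_j$ supported in $S_j$. Their gradients have norm $O(1/s_j)$, because $\sum_{i\le j}1/s_i\le2/s_j$.

Fix $L\ge1$ and let $f=\sum_{j=0}^L\varphi_jG_j$, which is locally Lipschitz. Using $c_0=1$ and summation by parts, we have almost everywhere on $\X$:
\begin{align*}
f-F_0&=\sum_{j=0}^L\varphi_j(G_j-F_j)+\sum_{j=1}^Lc_j(F_j-F_{j-1})-c_{L+1}F_L,\\
\nabla f&=\sum_{j=0}^L\big(\varphi_j\nabla G_j+(G_j-F_j)\nabla\varphi_j\big)+\sum_{j=1}^L(F_j-F_{j-1})\nabla c_j-F_L\nabla c_{L+1}.
\end{align*}
The second identity is an algebraic rearrangement of the product rule; no $F_j$ is differentiated. Since $1/s_j=8^j\xi$, step (1) and~\eqref{Eq:Smooth} give
\[
|f-F_0|+\frac{\|\nabla f\|}\xi\lesssim\sum_{j=0}^L8^jb_jD_j+\sum_{j=1}^L8^jb_jb_{j-1}|F_j-F_{j-1}|+\|F\|_\infty\,8^{L+1}b_{L+1}.
\]

\paragraph{(4) Conclusion.}
Take expectations under $\pi$. By~\eqref{Eq:Weight}, $\sum_{j\ge0}8^j\E_\pi[b_j]\le9$. So by Cauchy--Schwarz, each of the two sums contributes at most $3\sqrt{\cE_*(F)}$. The last term tends to $0$ as $L\to\infty$, again by~\eqref{Eq:Weight}. Finally,~\eqref{Eq:Cheeger} gives
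\[
\inf_c\E_\pi|F_0-c|\le\E_\pi|f-F_0|+\CCh^{-1}\E_\pi\|\nabla f\|,
\]
and letting $L\to\infty$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Cheeger}}\label{App:Cheeger}

\begin{proof}
Let $P$ be the transition operator of Algorithm~\ref{Alg:Multi}, and define the measure $\nu(\d x,j)=w_jb_j(x)\,\pi(\d x)$. By~\eqref{Eq:Weight}, the levels $j\ge1$ have total $\nu$-measure at most $8\delta$.

Under $\nu$, the flow from $(x,j)$ to a different state $(x',j')$ is $\min\{w_j,w_{j'}\}\,b_j(x)\,b_{j'}(x')$ times a symmetric proposal kernel. So $P$ is self-adjoint on $L^2(\nu)$, and by laziness its spectrum lies in $[0,1]$. Its Dirichlet form is
\begin{align*}
\cE(F)=\langle F,(I-P)F\rangle_\nu&=\frac1{12}\sum_{j\ge0}w_j\,\E_\pi[b_jD_j^2]+\frac16\sum_{j\ge1}\min\{w_j,w_{j-1}\}\,\E_\pi\big[b_jb_{j-1}(F_j-F_{j-1})^2\big]\\
&\ge\frac\delta{48}\,\cE_*(F).
\end{align*}

The initial state has density $F^{\mathrm{in}}=(\rho_0/\pi)\,\one\{j=0\}$ with respect to $\nu$, with $0\le F^{\mathrm{in}}\le M$ and $\|F^{\mathrm{in}}\|_{L^2(\nu)}^2\le M$. After $T$ steps the density is $F=P^TF^{\mathrm{in}}$, and $0\le F\le M$. Since $s^{2T}(1-s)\le1/T$ on $[0,1]$, the spectral theorem gives $\cE(F)\le M/T$. By Lemma~\ref{Lem:Multi},
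\[
\inf_c\E_\pi|F_0-c|\lesssim\Big(1+\frac\xi\CCh\Big)\sqrt{\frac M{\delta T}} .
\]
Recall that $\delta=\varepsilon/(16M)$. If $T$ is a large enough constant multiple of $M^2(1+\xi/\CCh)^2/\varepsilon^3$, the left side is at most $\varepsilon/4$. Then $\E_\pi|F_0-\E_\pi F_0|\le\varepsilon/2$.

The probability of ending at a level $j\ge1$ is $\mu=1-\E_\pi F_0\le8\delta M=\varepsilon/2$. Therefore
\[
2\,\TV(\rho_T,\pi)\le\E_\pi|F_0-1|+\mu\le\frac\varepsilon2+2\mu\le2\varepsilon .
\]
Each step makes at most one query for the proposal and two for the coin.
\end{proof}

\begin{thebibliography}{99}
\small
\addcontentsline{toc}{section}{References}

\bibitem{AK91} D.~Applegate and R.~Kannan. Sampling and integration of near log-concave functions. In \emph{STOC}, 1991.

\bibitem{BH97} S.~G. Bobkov and C.~Houdr\'e. Isoperimetric constants for product probability measures. \emph{Annals of Probability}, 25, 1997.

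\bibitem{CDV10} K.~Chandrasekaran, D.~Dadush, and S.~Vempala. Thin partitions: Isoperimetric inequalities and a sampling algorithm for star shaped bodies. In \emph{SODA}, 2010.

\bibitem{CCSW22} Y.~Chen, S.~Chewi, A.~Salim, and A.~Wibisono. Improved analysis for a proximal algorithm for sampling. In \emph{COLT}, 2022.

\bibitem{Dav92} E.~B. Davies. Heat kernel bounds, conservation of probability and the Feller property. \emph{Journal d'Analyse Math\'ematique}, 58, 1992.

\bibitem{DFK91} M.~Dyer, A.~Frieze, and R.~Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. \emph{Journal of the ACM}, 38, 1991.

\bibitem{KO12} G.~Kindler and R.~O'Donnell. Gaussian noise sensitivity and Fourier tails. In \emph{CCC}, 2012.

\bibitem{KV26} Y.~Kook and S.~S. Vempala. A unified complexity bound for logconcave sampling. arXiv:2606.12694, 2026.

\bibitem{KVZ26} Y.~Kook, S.~S. Vempala, and M.~S. Zhang. In-and-Out: Algorithmic diffusion for sampling convex bodies. \emph{Random Structures \& Algorithms}, 68(3):e70061, 2026.

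\bibitem{KNOW14} P.~Kothari, A.~Nayyeri, R.~O'Donnell, and C.~Wu. Testing surface area. In \emph{SODA}, 2014.

\bibitem{Led94} M.~Ledoux. Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space. \emph{Bulletin des Sciences Math\'ematiques}, 118, 1994.

\bibitem{LST21} Y.~T. Lee, R.~Shen, and K.~Tian. Structured logconcave sampling with a restricted Gaussian oracle. In \emph{COLT}, 2021.

\bibitem{MP92} E.~Marinari and G.~Parisi. Simulated tempering: A new Monte Carlo scheme. \emph{Europhysics Letters}, 19, 1992.

\bibitem{NRS22} H.~Narayanan, A.~Rajaraman, and P.~Srivastava. Sampling from convex sets with a cold start using multiscale decompositions. arXiv:2211.04439, 2022.

\bibitem{Nee14} J.~Neeman. Testing surface area with arbitrary accuracy. In \emph{STOC}, 2014.

\bibitem{PW60} L.~E. Payne and H.~F. Weinberger. An optimal Poincar\'e inequality for convex domains. \emph{Archive for Rational Mechanics and Analysis}, 5, 1960.

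\bibitem{Vem26} S.~S. Vempala. A nearly quadratic lower bound for linear optimization over convex bodies in the membership oracle model. arXiv:2609.30215, 2026.

\bibitem{VW26} S.~S. Vempala and A.~Wibisono. The geometry of efficient nonconvex sampling. arXiv:2603.25622, 2026.

\bibitem{ZS26} H.~Zhou and T.~Suzuki. Towards the query complexity of sampling under strong log-concavity and log-Sobolev inequalities. arXiv:2611.05813, 2026.

\end{thebibliography}

\end{document}
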